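\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1.25in,bottom=1.25in]{geometry}
\usepackage{mathrsfs}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\skein}{{\mathscr{S}}}
\newcommand{\SSi}{\skein(\Sigma;R)}
\newcommand{\torus}{{\Sigma_{1,0}}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\Zq}{{\mathbb Z[q^{\pm1}]}}
\newcommand{\hT}{\hat T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Chebyshev bounds for positive bases]{A short proof of the Chebyshev
bounds for positive bases of skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Classification:} Primary 57K31.\\
{\em Key words and phrases: skein algebra, positive basis, state sum,
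matching polynomial.}}

\begin{abstract}
We give a short proof of the theorem of L\^e, Thurston and Yu that the
polynomials defining a positive basis of a skein algebra lie between the
Chebyshev polynomials of type one and type two. The upper bound is read off
from a single Kauffman state sum, whose lowest term counts the matchings of a
path, or of a cycle when the surface is the closed torus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Let $\Sigma=\Sigma_{g,p}$ be the oriented surface of genus $g$ with $p$
punctures, and let $\SSi$ be its Kauffman bracket skein algebra over $R=\Zq$.
Put $R_+=\BZ_+[q^{\pm1}]$, where $\BZ_+$ denotes the non-negative integers.

Call a sequence of polynomials $(P_n)_{n\ge0}$ {\em normalized} if every $P_n$
is monic of degree $n$. Applying these polynomials to the components of
multicurves produces a basis $B_P$ of $\SSi$, see Section~\ref{sec-bases}. The
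sequence is {\em positive on $\Sigma$} if all structure constants of $B_P$
belong to $R_+$. We write $(P_n)\le(Q_n)$ when every $Q_n$ is an $R_+$-linear
combination of $P_0,\dots,P_n$. The normalized Chebyshev polynomials of type
one and type two are given by $\hT_0=S_0=1$ and
\[
\hT_n(t+t^{-1})=t^n+t^{-n},\qquad
S_n(t+t^{-1})=t^n+t^{n-2}+\dots+t^{-n},\qquad n\ge1.
\]

Making precise a conjecture of Fock and Goncharov \cite{FG}, D.~Thurston
\cite{Thurston} conjectured that $(\hT_n)$ is positive, and proved this at
$q=1$. L\^e \cite{LePos} showed that in genus at least one, $(\hT_n)$ is a
lower bound for all positive sequences. L\^e, Thurston and Yu then obtained
the following two-sided bound.

\begin{thm}[{\cite[Theorem 1]{LTY}}]\label{thm-main}
Let $R=\Zq$, and assume $g\ge1$ or $p\ge4$. Every normalized sequence $(P_n)$
with integer coefficients which is positive on $\Sigma_{g,p}$ satisfies
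$(\hT_n)\le(P_n)\le(S_n)$.
\end{thm}

We give a simpler proof of this theorem. The hard part is the upper bound. It
comes from the term of lowest degree in $q$ of a product $b_nb$, where $b$ is a
curve and $b_n$ is $b$ twisted $n$ times. In \cite{LTY} the problem is reduced
to the surfaces $\Sigma_{1,0}$, $\Sigma_{1,1}$ and $\Sigma_{0,4}$. The first is
treated with the Frohman--Gelca formula \cite{FrG}, and the other two with
separate inductions involving five lemmas on products of curves.

Here the lowest term is found directly on $\Sigma$, with no product formula.
The extreme state of $b_nb$ is a row of $n$ parallel curves, and the only other
states of the same degree cancel disjoint pairs of neighbors. The signed count
of these pairings is $S_n$. On the closed torus the first and last curves are
neighbors too, and the count becomes $\hT_n$. This also explains why the
closed torus is exceptional.

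The proof of Theorem~\ref{thm-main} occupies Sections~\ref{sec-curves}
to~\ref{sec-upper}. It uses only the multicurve basis and textbook facts about
curves. Section~\ref{sec-more} is not needed for it. There we observe that the
hypothesis of integer coefficients can be dropped, and we recover the
classification of positive sequences on the closed torus.

\begin{remark}
We deal only with necessary conditions. For the positivity of $(\hT_n)$ and
$(S_n)$ themselves, see \cite{Bousseau,MQ,Queffelec,ArSS}. None of these results
is used below.
\end{remark}

\subsection{Acknowledgments}
The choice of the product $b_nb$, the value of its lowest term, and the
deduction of the upper bound from that term are due to \cite{LTY}. Our
contribution is the proof of Lemma~\ref{lemma-lowest}. It adapts Kauffman's
degree estimate \cite{Kauffman} and Bae and Morton's description of extreme
coefficients by independent sets \cite{BM}; for such estimates on surfaces see
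\cite{BKS}. The shape of the extreme state is an instance of Luo's cancellation
law \cite{Luo}, and the matching polynomials of paths and cycles are classical
\cite[Chapter~1]{Godsil}. For the lower bound we follow \cite{LePos,LTY}, but
shorten the argument by discarding curves disjoint from a fixed one. This
device is standard; see \cite[Proposition~3.1]{ArSS} and the references there.

\section{Skein algebras}\label{sec-skein}

\subsection{Basic definitions}
Let $R$ be any commutative domain with a chosen unit $q$. A circle embedded in
$\Sigma$ is {\em trivial} if it bounds a disk, or equivalently if it is
null-homotopic. At a crossing of a link diagram, the {\em positive} smoothing
is the one that turns left from the upper strand onto the lower strand. The
{\em negative} smoothing turns right.

The algebra $\SSi$ is spanned by isotopy classes of framed links in
$\Sigma\times(-1,1)$, drawn as diagrams on $\Sigma$, subject to two relations.
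A crossing equals $q$ times its positive smoothing plus $q^{-1}$ times its
negative smoothing, and a trivial circle equals $-q^2-q^{-2}$. In a product
$\alpha\beta$, the link $\alpha$ is placed above $\beta$. Orientation
preserving homeomorphisms of $\Sigma$ act by algebra automorphisms.

\subsection{Bases}\label{sec-bases}
A {\em multicurve} is a finite, possibly empty, union of disjoint non-trivial
circles in $\Sigma$, considered up to isotopy.

\begin{theorem}[\cite{Przy}]
The multicurves form a basis of the $R$-module $\SSi$.
\end{theorem}

Let $(P_n)$ be a normalized sequence in $R[x]$. Write a multicurve as
$\gamma=\gamma_1^{n_1}\cdots\gamma_r^{n_r}$ with pairwise non-isotopic circles
$\gamma_i$, and put $P(\gamma)=P_{n_1}(\gamma_1)\cdots P_{n_r}(\gamma_r)$. The
difference $P(\gamma)-\gamma$ is a combination of multicurves obtained by
deleting components of $\gamma$. By this triangularity, the elements
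$P(\gamma)$ form a basis $B_P$.

\subsection{Positivity}
A {\em positive part} of $R$ is a subset $R_+$ which contains $q^{\pm1}$, is
closed under sums and products, and satisfies $R_+\cap(-R_+)=\{0\}$. Positive
sequences and the transitive relation $\le$ are then defined as in the
introduction. For $R=\Zq$ we always take $R_+=\BZ_+[q^{\pm1}]$.

For $n\ge2$ one has
\begin{equation}\label{eqn-cheb}
S_n=xS_{n-1}-S_{n-2},\qquad \hT_n=S_n-S_{n-2}.
\end{equation}
In particular $S_n=\hT_n+\hT_{n-2}+\cdots$, so that $(\hT_n)\le(S_n)$.

\subsection{Results}
From now on we assume $g\ge1$ or $p\ge4$. Theorem~\ref{thm-main} is the
combination of the next two statements. As in \cite{LTY}, the first holds over
any ground ring.

\begin{theorem}\label{thm-lower}
Let $R$ have a positive part. If a normalized sequence $(P_n)$ is positive on
$\Sigma$, then $(\hT_n)\le(P_n)$.
\end{theorem}

\begin{theorem}\label{thm-upper}
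Let $R=\Zq$. If a normalized sequence $(P_n)$ with integer coefficients is
positive on $\Sigma$, then $(P_n)\le(S_n)$. When $\Sigma=\torus$, one even has
$(P_n)\le(\hT_n)$.
\end{theorem}

\section{A family of curves}\label{sec-curves}

We fix circles $a,b\subset\Sigma$ crossing at $k$ points, and a homeomorphism
$\sigma$ preserving $a$.
\begin{itemize}
\item If $g\ge1$, let $a$ and $b$ cross once, so $k=1$. Let $\sigma$ be the
Dehn twist along $a$.
\item If $g=0$, place three of the punctures in a row in a disk. Let $a$ be a
round circle about the first two, and $b$ a round circle about the last two, so
$k=2$. Since $p\ge4$, all four components of $\Sigma\setminus(a\cup b)$ contain
punctures. Let $\sigma$ be the half twist along $a$ which exchanges the first
two punctures.
\end{itemize}
Put $b_j=\sigma^j(b)$ for $j\in\BZ$.

The curve $b$ crosses an annulus around $a$ in $k$ arcs. The effect of $\sigma$
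on $b$ is to slide the ends of these arcs on one boundary circle by $1/k$ of a
turn. Smoothing all intersections with a copy of $a$ in the same sense has the
same effect. Thus, for the appropriate direction of $\sigma$ and all $n\ge1$:
\begin{itemize}
\item[$(*)$] $b_n$ is obtained from the union of $b$ and $n$ parallel copies of
$a$ by turning left from $a$ onto $b$ at every intersection. Turning right
gives $b_{-n}$.
\end{itemize}

Let $I$ denote the geometric intersection number. As $a$ and $b$ form no bigon,
we have $I(a,b_j)=I(a,b)=k$ by \cite[Proposition~1.7]{FM}. The Dehn twist
$\tau=\sigma^k$ satisfies $I(\tau^m(b),b)=|m|\,I(a,b)^2$ by
\cite[Proposition~3.2]{FM}. Hence no non-zero power of $\sigma$ fixes $b$, and
the $b_j$ are pairwise non-isotopic.

\section{Lower Bound, Proof of Theorem~\ref{thm-lower}}\label{sec-lower}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $F$ be the span of the multicurves $\gamma$ with $I(a,\gamma)=0$. Then
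$1\in F$ and $aF\subset F$. By triangularity, $F$ is also spanned by the
corresponding elements $P(\gamma)$ of $B_P$. The $P_1(b_j)$ are distinct
elements of $B_P$ outside $F$, and $P_1(b_j)\equiv b_j \pmod F$.

Resolve the $k$ crossings of $ab$. By $(*)$, smoothing all of them positively
gives $b_1$, and smoothing all of them negatively gives $b_{-1}$. When $k=2$
there are also two mixed smoothings. In these the strands turn back instead of
crossing the annulus around $a$, so they lie in $F$. After applying $\sigma^j$
we obtain
\[
ab_j\equiv q^kb_{j+1}+q^{-k}b_{j-1}\pmod F.
\]
In other words, if $q^{kj}b_j$ is identified with $t^j$, then left
multiplication by $a$ modulo $F$ is multiplication by $t+t^{-1}$.

Write $P_n=\sum_{j=0}^nc_j\hT_j$, so that
$P_n(t+t^{-1})=\sum_{j=-n}^nc_{|j|}t^j$. Then
\[
P_n(a)P_1(b)\equiv P_n(a)\,b\equiv\sum_{j=-n}^nc_{|j|}\,q^{kj}P_1(b_j)\pmod F.
\]
Thus each $c_jq^{kj}$ is a structure constant of $B_P$, and $c_j\in R_+$.
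\end{proof}

\section{Upper Bound, Proof of Theorem~\ref{thm-upper}}\label{sec-upper}

In this section $R=\Zq$, and degrees in $q$ refer to the basis of multicurves.
Put $Q_n=\hT_n$ if $\Sigma=\torus$, and $Q_n=S_n$ otherwise.

\begin{lemma}\label{lemma-lowest}
For $n\ge1$,
\[
b_nb=q^{-kn}Q_n(a)+(\text{terms of higher degree in }q).
\]
\end{lemma}

\begin{proof}
{\em The diagram.} Let $a_1,\dots,a_n$ be parallel copies of $a$, numbered in
order. They cut $b$ into $kn$ arcs, which we call {\em rungs}. The annulus
between $a_i$ and $a_{i+1}$ is a {\em gap}. Each of the $n-1$ gaps contains $k$
rungs, and the other $k$ rungs are {\em outer}.

Draw any rung vertically. By $(*)$, the curve $b_n$ arrives at its bottom from
the left, climbs it, and leaves its top to the right. So $b_nb$ has a diagram
with exactly one crossing on each rung, as in Figure~\ref{fig-rung}. The
negative smoothing of this crossing leaves two fingers, which retract to the
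ends of the rung. The positive smoothing leaves two strands running along the
rung.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,thick,rounded corners=2pt]
\draw (-1.2,0)--(1.2,0);
\draw (-1.2,2)--(1.2,2);
\draw (0,-0.6)--(0,2.6);
\node[left] at (-1.2,0) {$a_i$};
\node[left] at (-1.2,2) {$a_{i+1}$};
\node[right] at (0,1) {$b$};
\node at (0,-1.1) {a rung};
\foreach \x in {3.8,7.6,11.4}{
  \begin{scope}[xshift=\x cm]
  \draw (0.4,-0.6)--(0.4,0)--(1.2,0);
  \draw (-1.2,2)--(-0.4,2)--(-0.4,2.6);
  \end{scope}}
\begin{scope}[xshift=3.8cm]
\draw (0,-0.6)--(0,0.8);
\draw (0,1.2)--(0,2.6);
\draw (-1.2,0)--(-0.4,0)--(-0.4,0.6)--(0.4,1.4)--(0.4,2)--(1.2,2);
\node at (0,-1.1) {$b_n$ over $b$};
\end{scope}
\begin{scope}[xshift=7.6cm]
\draw (-1.2,0)--(-0.4,0)--(-0.4,0.8)--(0,0.8)--(0,-0.6);
\draw (1.2,2)--(0.4,2)--(0.4,1.2)--(0,1.2)--(0,2.6);
\node at (0,-1.1) {negative};
\end{scope}
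\begin{scope}[xshift=11.4cm]
\draw (-1.2,0)--(-0.4,0)--(-0.4,0.8)--(0,1.2)--(0,2.6);
\draw (0,-0.6)--(0,0.8)--(0.4,1.2)--(0.4,2)--(1.2,2);
\node at (0,-1.1) {positive};
\end{scope}
\end{tikzpicture}
\caption{The crossing on a rung and its two smoothings}\label{fig-rung}
\end{figure}

For a set $X$ of rungs, smooth positively on $X$ and negatively elsewhere. By
the above, the resulting state is obtained from $a_1\cup\dots\cup a_n$ by band
surgery along the rungs of $X$. (Bands at a common endpoint of two rungs are
attached next to each other.) Let $\ell(X)$ be the number of trivial circles of
this state, and $\gamma_X$ the multicurve formed by the other circles. The
defining relations give
\begin{equation}\label{eqn-state}
q^{kn}\,b_nb=\sum_Xq^{2(|X|-\ell(X))}(-1-q^4)^{\ell(X)}\,\gamma_X.
\end{equation}

\smallskip
{\em The degree estimate.} Adding one rung to $X$ raises $\ell(X)$ by at most
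one. Indeed, a surgery creates at most two circles. If it creates two trivial
circles, then it destroys their band sum, which is null-homotopic and therefore
trivial.

Since $\ell(\emptyset)=0$, it follows that $\ell(X)\le|X|$. Call $X$
{\em tight} if equality holds. The same estimate shows that every subset of a
tight set is tight. So \eqref{eqn-state} has no negative powers of $q$, and its
constant term is
\begin{equation}\label{eqn-tight}
\sum_{X\text{ tight}}(-1)^{|X|}\gamma_X.
\end{equation}

\smallskip
{\em The count.} Suppose first that $\Sigma\ne\torus$. We make three
observations.
\begin{enumerate}
\item A single outer rung is not tight. If $k=2$, the surgery splits $a_1$ or
$a_n$ into two circles, each having punctures on both sides. If $k=1$ and
$n\ge2$, it merges $a_1$ and $a_n$ into the boundary of a one-holed torus,
which is non-trivial as $\Sigma\ne\torus$. If $k=n=1$, it gives one circle,
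which is homologous to $a$ modulo $2$ and hence non-trivial.
\item A pair of rungs from two adjacent gaps is not tight. The two surgeries
merge three of the $a_i$ into one circle, so $\ell\le1$.
\item Any $m\ge1$ rungs of one gap cut it into $m$ disks. So surgery along them
replaces the two copies of $a$ bounding the gap by $m$ trivial circles.
\end{enumerate}
Hence the tight sets are exactly those obtained by choosing a set $M$ of
pairwise non-adjacent gaps, and a non-empty set of rungs in each gap of $M$.
For such a set, $\gamma_X=a^{n-2|M|}$. The choices within one gap contribute
the factor $\sum_{m=1}^k\binom km(-1)^m=-1$. Therefore \eqref{eqn-tight} equals
\[
\mu_n:=\sum_M(-1)^{|M|}a^{n-2|M|}.
\]
Here $\mu_1=a$, and we put $\mu_0=1$. Separating the sets $M$ according to
whether they contain the last gap gives $\mu_n=a\mu_{n-1}-\mu_{n-2}$. By
\eqref{eqn-cheb}, $\mu_n=S_n(a)$.

Now let $\Sigma=\torus$. Nothing changes for $n=1$. For $n\ge2$ the outer rung
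lies in one more gap, between $a_n$ and $a_1$, so the gaps form a cycle.
Observation (3) still applies, and so does (2) when $n\ge3$. When $n=2$,
smoothing both crossings positively gives two parallel copies of $b_1$, so the
pair of rungs is again not tight. The sets $M$ without the new gap contribute
$S_n(a)$. Those containing it use up $a_1$ and $a_n$, and contribute
$-S_{n-2}(a)$. By \eqref{eqn-cheb}, the total is $\hT_n(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $n\ge1$, and write $P_1=x+\delta$ with $\delta\in\BZ$. By
Lemma~\ref{lemma-lowest}, the coefficient of $q^{-kn}$ in
\[
P_1(b_n)P_1(b)=b_nb+\delta(b_n+b)+\delta^2
\]
is $Q_n(a)$. By positivity, this product is a $\BZ_+[q^{\pm1}]$-linear
combination of elements of $B_P$. These elements do not involve $q$, so
$Q_n(a)$ is a $\BZ_+$-linear combination of them. But the expansion of $Q_n(a)$
in $B_P$ is the expansion of $Q_n$ in $P_0,\dots,P_n$, evaluated at $a$. Hence
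$(P_n)\le(Q_n)\le(S_n)$.
\end{proof}

Theorem~\ref{thm-main} is now proved.

\section{Complements}\label{sec-more}

Let $R$ again be any ground ring with a positive part. The following lemma and
its proof are taken from \cite{LePos,LTY}.

\begin{lemma}\label{lemma-P1}
If a normalized sequence $(P_n)$ is positive on $\Sigma$, then $P_1=x$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm-lower}, $P_1=x+\delta$ with $\delta\in R_+$. Expand
$P_1(a)P_1(b)$ in $B_P$. If $k=1$, the coefficient of $1$ is
$-\delta(q+q^{-1}+\delta)$, and adding $\delta(q^{-1}+\delta)$ to it shows that
$-q\delta\in R_+$. If $k=2$, the mixed smoothings of $ab$ are
$\gamma_1\gamma_3$ and $\gamma_2\gamma_4$, where $\gamma_1,\gamma_2,\gamma_3$
encircle the three chosen punctures one at a time and $\gamma_4$ encircles all
three. The coefficient of $P_1(\gamma_1)$ is then $-\delta$. In both cases
$-\delta\in R_+$, so $\delta=0$.
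\end{proof}

\begin{corollary}
Over $\Zq$, every normalized sequence which is positive on $\Sigma$ has integer
coefficients. So this hypothesis can be omitted from Theorem~\ref{thm-main}.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma-P1}, $a^n$ is a product of elements of $B_P$. Hence
$x^n-P_n$ is an $R_+$-linear combination of $P_0,\dots,P_{n-1}$. By
Theorem~\ref{thm-lower}, both $P_n$ and $x^n-P_n$ have coefficients in $R_+$
with respect to the basis $(\hT_j)$. The coefficients of their sum are integers,
and two elements of $\BZ_+[q^{\pm1}]$ with integer sum are themselves integers.
\end{proof}

With the two bounds, this shows that no sequence other than $(\hT_n)$ can be
positive on the closed torus over $\Zq$. For completeness we give the full
statement, with a condensed form of the original proof.

\begin{theorem}[\cite{LTY}]
Over any $R$ with a positive part, a normalized sequence is positive on
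$\torus$ exactly when it equals $(\hT_n)$.
\end{theorem}

\begin{proof}
For $(r,s)\ne(0,0)$ with $d=\gcd(r,s)$, let $(r,s)_T$ be $\hT_d$ evaluated at
the circle of homology class $\pm(r/d,s/d)$. Put $(0,0)_T=2$. Frohman and Gelca
\cite{FrG} proved
\[
(r,s)_T(u,v)_T=q^{rv-su}(r+u,s+v)_T+q^{su-rv}(r-u,s-v)_T,
\]
so $(\hT_n)$ is positive.

Conversely, let $(P_n)$ be positive. Then $P_1=\hT_1$ by Lemma~\ref{lemma-P1}.
Let $n\ge2$ and suppose $P_i=\hT_i$ for $i<n$. By Theorem~\ref{thm-lower},
$\hT_n=P_n-\sum_{i<n}c_iP_i$ with $c_i\in R_+$. Take $a=(1,0)_T$, and expand
\[
(n,1)_T(0,1)_T=q^n(n,2)_T+q^{-n}\hT_n(a)
\]
in $B_P$, noting that $(n,2)_T\in B_P$ if $n>2$. For $i<n$ the coefficient of
$P_i(a)$ is $-q^{-n}c_i$, except that it is $-(q^2+q^{-2})c_0$ when
$(n,i)=(2,0)$. In either case positivity forces $c_i=0$. Thus $P_n=\hT_n$.
\end{proof}

\end{document}
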